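# Real Rank Boundaries of Ternary Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the real rank boundary for ternary forms of degree $d\ge 7$ whenever $d$ is not divisible by $3$, and for all $d\ge 54$. Its components are dual to varieties of singular plane curves. There are two components when $3\nmid d$, except for octics, which have three. There are seven when $3\mid d$ and $d\ge54$. For the multiples of $3$ from $9$ to $51$ we prove that the boundary is non-empty and lies in the corresponding seven varieties.

## 1. Introduction

Fix $d\ge5$ and put $N=\binom{d+2}{2}$. The *real rank* of $f\in\mathbb R[x,y,z]_d$ is the least number of terms in an expression $f=\sum\lambda_i\ell_i^d$ with real scalars $\lambda_i$ and real linear forms $\ell_i$. By [AH], a general form has complex rank $r=\lceil N/3\rceil$. Its decompositions move in a family of dimension
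$$e=3r-N=\begin{cases}2&\text{if }3\mid d,\\0&\text{otherwise.}\end{cases}$$
Let $\mathcal R_d$ be the set of forms of real rank $r$, and let $\partial\mathcal R_d$ be the topological boundary of $\overline{\mathcal R_d}$. This set is empty or of pure codimension one. Its complex Zariski closure $\partial_{\rm alg}(\mathcal R_d)$ is the *real rank boundary*. Michałek, Moon, Sturmfels and Ventura [MMSV] asked for its equation. We address the geometric form of their question.

**Problem 1.1.** *Identify the irreducible components of $\partial_{\rm alg}(\mathcal R_d)$.*

For binary forms this was done by Lee and Sturmfels [LS]; see also [BS]. For ternary forms, building on [BBO], the paper [MMSV] settles $d=5$ and finds some components for $d=4,6,7$. It conjectures that the boundary is non-empty for all $d\ge4$. It also conjectures that the join of a secant variety and the tangential variety is a component when a general form has finitely many decompositions [MMSV, Conjecture 5.5]. Other varieties are treated in [MM, Ve]. To our knowledge, $d=5$ was the only degree in which a non-empty boundary for ternary forms had been determined.

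For a partition $\mu$ of $r$, set $\|\mu\|=\sum(\mu_i-1)$. Let $V_\mu$ be the variety of irreducible plane curves of degree $d$ whose singular points have types $A_{\mu_1},A_{\mu_2},\dots$. If $\|\mu\|<3d$, then $V_\mu$ is smooth of codimension $r$, and its tangent space at $g$ consists of the curves containing the singular scheme $\operatorname{Sing}g$ [GK]. Take the projective duals of the components of $\overline{V_\mu}$, and let $H_\mu$ be the union of those that are hypersurfaces. We omit parts equal to $1$ from the notation. Thus $H_\emptyset$ comes from the Severi variety of $r$-nodal curves.

**Theorem 1.2.** *Let $d\ge7$, $d\ne8$. Then $\partial_{\rm alg}(\mathcal R_d)$ is non-empty, and*
$$\partial_{\rm alg}(\mathcal R_d)\ \subseteq\bigcup_{\|\mu\|\le e+1}H_\mu .\tag{1}$$
*If $3\nmid d$ or $d\ge54$, then equality holds, and the $H_\mu$ in (1) are distinct irreducible hypersurfaces. For $d=8$ the components are $H_\emptyset$, $H_2$ and the hypersurface ${\rm Cat}$ defined by the determinant of the middle catalecticant.*

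| Degree | Components | Reference |
|---|---|---|
| $5$ | $H_2$ | [MMSV] |
| $8$ | $H_\emptyset,\ H_2,\ {\rm Cat}$ | Section 6 |
| $d\ge7$, $d\ne8$, $3\nmid d$ | $H_\emptyset,\ H_2$ | Section 5 |
| $d\ge54$, $3\mid d$ | $H_\emptyset,H_2,H_3,H_{22},H_4,H_{32},H_{222}$ | Section 5 |

When $e=0$, the hypersurface $H_2$ is the join parametrized by
$$\ell_1^d+\dots+\ell_{r-2}^d+\ell_{r-1}^{d-1}\ell_r .$$
So the theorem proves [MMSV, Conjecture 5.5] for Veronese surfaces. It also shows that, from septics on, the join is never the whole boundary. We do not prove equality in (1) for $d=9,12,\dots,51$, and we do not determine the boundary for $d=4,6$.

Section 2 controls decompositions whose coefficients tend to infinity, and shows that the boundary is non-empty. Section 3 proves the inclusion (1). Sections 4 and 5 construct a form with a single real decomposition, near which every $H_\mu$ appears. Section 6 treats octics.

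## 2. Limits

By apolarity, $V=\mathbb C[x,y,z]_d$ is dual to the space of plane curves of degree $d$. For a finite scheme $Z\subset\mathbb P^2$, put $Z^*=H^0(\mathcal O_Z(d))^*$. Let $\pi:Z^*\to V$ be the natural map and $\langle Z\rangle$ its image. In an affine chart, $\varphi\in Z^*$ is a functional on functions, and functions act on it by $(a\varphi)(b)=\varphi(ab)$. The evaluation $\delta_p$ maps to a $d$th power.

We say that $Z$ *carries* $\varphi$, and that $\varphi$ *generates* $Z$ if no proper subscheme carries it. Elements of $\ker\pi$ are *relations*, and $Z$ is *independent* if it has no nonzero relation. We write $|Z|$ for the length and $2Z$ for the scheme with ideal $I_Z^2$.

The spaces $Z^*$ form a vector bundle $P_n$ over ${\rm Hilb}_n(\mathbb P^2)$. It is smooth of dimension $3n$. Put $D=d+3$ and $\nu_j=j(j+3)/2$.

**Theorem 2.1.** *Let $n\le2D^2/9$. There is a ${\rm GL}_3$-invariant closed cone $B_n\subset V$ of dimension at most $3n-D$ such that $\pi:P_n\to V$ is proper over $V\setminus B_n$.*

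The proof combines Reider's use of Bogomolov's inequality [Re] with Langton's elementary modifications [La].

A *piece* is a nonzero subsheaf of $\omega_C(-d)$, where $C$ is a possibly non-reduced plane curve. A piece with $c_1=j$ has finite colength in $\mathcal O_{C'}(j-D)$ for some curve $C'$ of degree $j$. Hence every sheaf filtered by pieces satisfies
$${\rm ch}_2\le c_1^2/2-c_1D.\tag{2}$$
Call a sheaf $E$ *admissible* if ${\rm ch}(E)=(1,0,-n)$, its torsion subsheaf $T$ is filtered by pieces, and $j=c_1(T)<D/2$. Then (2) gives
$$E/T\simeq\mathcal I_W(-j),\qquad |W|\le n-j(D-j).\tag{3}$$

**Lemma 2.2.** *Let $4n<D^2$, and let $E$ be admissible with $H^1(E(d))\neq0$. Then $E$ surjects onto a piece so that the image of the kernel in $E/T$ has $c_1>-D/2$.*

*Proof.* Serre duality gives a non-split extension $0\to\mathcal O(-D)\to G\to E\to0$. The torsion $T'$ of $G$ embeds in $T$. Put $j'=c_1(T')$. By (2), the torsion-free sheaf $G'=G/T'$ satisfies
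$$4c_2-c_1^2\le4n-D^2-j'(2D-3j')<-j'^2 .$$
By Bogomolov's inequality [HL, Theorem 3.4.1], it has a saturated destabilizing subsheaf $M$ of rank one. Since $4c_2-c_1^2\ge-(c_1(M)-c_1(G'/M))^2$, we get $c_1(M)-c_1(G'/M)>j'$. This means $c_1(M)>-D/2$.

If $M$ met $\mathcal O(-D)$, then $M/\mathcal O(-D)$ would embed in $T/T'$, giving $c_1(M)\le j-D<-D/2$. So the preimage $\tilde M\subset G$ of $M$ embeds in $E$, and $M$ embeds in $E/T$. The extension splits over $\tilde M$, so it comes from the torsion sheaf $F_0=E/\tilde M$. Hence $H^1(F_0(d))\ne0$. Duality on a curve $C$ supporting $F_0$ gives a nonzero map $F_0\to\omega_C(-d)$. Its image is the required piece. ∎

We record a known consequence; compare [EP].

**Corollary 2.3.** *If $Z$ is dependent and $4|Z|<D^2$, then $|Z\cap C|\ge j(D-j)$ for some curve $C$ of degree $j$ with $1\le j<D/2$.*

*Proof.* Take $E=\mathcal I_Z$. The kernel is $c\,\mathcal I_W$, with $|W|\le|Z|-j(D-j)$ by (2). The residual of $Z$ with respect to $c$ lies in $W$. ∎

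*Proof of Theorem 2.1.* Let $B_n$ be the closure of the set of forms that annihilate $c^2H^0(\mathcal I_W(d-2j))$ for some $c$ of degree $j$ and some $W$, where $1\le j<D/2$ and $|W|\le n-j(D-j)$. For fixed $j$, these forms depend on at most
$$\nu_j+j(2d+3-2j)+3\bigl(n-j(D-j)\bigr)=3n-\tfrac12j(2d+9-3j)\le3n-D$$
parameters.

Put $m=\lceil2D/3\rceil-1$, so that $m\le d$ and $\binom{m+2}2\ge n$. By the valuative criterion, it suffices to consider an arc $(\mathcal Z,\varphi)$ with $\mathcal Z$ flat over $\mathbb C[[t]]$, whose generic fiber imposes independent conditions in degree $m$. We assume that $\varphi$ has a pole and that $\pi(\varphi)\to f$. We must show $f\in B_n$. The pole forces $H^1(\mathcal I_{\mathcal Z}(d))\neq0$.

Consider ideals $\mathcal I\subset\mathcal I_{\mathcal Z}$ with the same generic fiber as $\mathcal I_{\mathcal Z}$, such that $E=\mathcal I/t\mathcal I$ is admissible and maps nontrivially to $\mathcal O_{\mathbb P^2}$. Start with $\mathcal I_{\mathcal Z}$. If $H^1(\mathcal I(d))\ne0$, then $H^1(E(d))\neq0$. Take $E\to F$ from Lemma 2.2 and put $\mathcal I'=\ker(\mathcal I\to F)$. The sequence
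$$0\to F\to\mathcal I'/t\mathcal I'\to\ker(E\to F)\to0$$
shows that $\mathcal I'$ is again of this kind.

The process stops. Indeed, (3) gives $c_1(F)\le D/3$, so $H^0(F(m))=0$. Also $H^1(F(m))\neq0$, because $H^1(F(d))\ne0$. Finally, $H^2(\mathcal I'(m))=0$ by (3). So the finite length of $H^1(\mathcal I(m))$ drops at each step.

At the end we have $H^1(\mathcal I(d))=0$ and $T\ne0$. All sections of $E(d)$ lift to $\mathcal I(d)$, so $f$ annihilates their images in $H^0(\mathcal O(d))$. Write $c\,\mathcal I_W$ for the image of $E$. The sheaves $T$ and $\mathcal O/c\,\mathcal I_W$ are the kernel and cokernel of $t$ on $\mathcal O/\mathcal I$. They therefore have equal lengths at the generic point of each curve. As $T$ is pure, $cT=0$. So multiplication by $c$ on $E$ factors through $E/T$, and $f$ annihilates $c^2H^0(\mathcal I_W(d-2j))$. ∎

**Corollary 2.4.** *The real rank boundary is non-empty for all $d\ge5$.*

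*Proof.* Since $3(r+2)-D<N$, there is a real form $f\notin B_{r+2}$. Put $\psi=\delta_q+\delta_{\bar q}$ for a non-real point $q$. Suppose that $f+\Lambda\pi(\psi)\in\overline{\mathcal R_d}$ for arbitrarily large $\Lambda$. Then there are functionals $\varphi_\Lambda$, carried by $r$ real points, with $\pi(\varphi_\Lambda-\Lambda\psi)\to f$. By properness, a subsequence of $\varphi_\Lambda-\Lambda\psi$ converges. This is impossible, as its part near $q$ is $-\Lambda\delta_q$. ∎

## 3. Singular Curves

From now on $d\ge7$. A set $\Gamma=\{p_1,\dots,p_n\}$ of distinct points has *codimension* $\gamma$ if it is the general member of an irreducible family of codimension $\gamma$ in $(\mathbb P^2)^n$. A curve of degree $j$ then contains at most $\nu_j+\gamma$ of its points. The dimension counts below follow the approach of [AC, Tr].

**Lemma 3.1.** *A scheme containing $\Gamma$, of length $n+t<D^2/4$, is independent if $t+\gamma<d$.*

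*Proof.* Otherwise Corollary 2.3 gives $t+\gamma\ge j(D-j)-\nu_j=\frac12j(2d+3-3j)\ge d$. ∎

Put $\theta_j=\frac12j(2d-3-3j)$ and $\theta'_j=\frac12j(4d-3-7j)$. For $1\le j\le d/2$, both are at least $\min\{d-3,\ d(d-6)/8\}$. Moreover $\theta'_j\ge9$, except that $\theta'_j=6,2,5$ for $(d,j)=(7,3),(8,4),(10,5)$.

**Lemma 3.2.** *Let $h$ be a curve of degree $d$ singular at $\Gamma$, and put $\Delta=N-1-3(n-\gamma)$.*

1. *If $h=c^2u$ with $u$ squarefree and $\deg c=j\ge1$, then $\theta'_j\le\Delta$.*
2. *If $h$ is reduced and has a factor $c$ of degree $j$ with $1\le j\le d/2$, then $\theta_j\le\Delta$.*

*Proof.* The singular points of a reduced curve of degree $m$ impose independent conditions in degree $m$. So reduced curves with $i$ marked singular points depend on at most $\nu_m-i$ parameters. Let $k\le\nu_j+\gamma$ points of $\Gamma$ lie on $c$. The others are singular on $u$, respectively on $h/c$. In the two cases we obtain
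$$2n-\gamma\le\nu_j+k+\nu_{d-2j}-(n-k),\qquad 2n-\gamma\le\nu_j+\nu_{d-j}-(n-k).$$
Now insert the bound on $k$. ∎

For a fixed finite scheme $X$ disjoint from $\Gamma$, let $L(X,\Gamma)$ be the space of forms of degree $d$ vanishing on $X\cup2\Gamma$. A *defect* of such a curve is a point of $\Gamma$ that is not a node, or a singular point outside $X\cup\Gamma$. A relation $\rho$ on $X\cup2\Gamma$ has the form $a_i\delta_{p_i}+\partial_{u_i}$ at $p_i$, where $u_i=u_i(\rho)$ is a tangent vector.

Suppose that $h\in L(X,\Gamma)$ moves with $\Gamma$. Then $\dot h$ vanishes on $X\cup\Gamma$, and $\nabla\dot h(p_i)=-\operatorname{Hess}h(p_i)\,\dot p_i$. Applying $\rho$ to $\dot h$ gives
$$\sum_i\operatorname{Hess}h(p_i)(u_i,\dot p_i)=0.\tag{4}$$

**Lemma 3.3.** *Assume that all curves in $L(X,\Gamma)$ are reduced, and that every scheme containing $X\cup\Gamma$ of length at most $|X|+n+2$ is independent.*

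1. *A family of pairs $(\Gamma,h)$ with $b\le2$ defects has dimension at most $N-1-|X|-n-b$.*
2. *If $|X|+3n=N$ and $\gamma=0$, then $L(X,\Gamma)=0$.*
3. *If $|X|+3n=N-1$ and $\gamma\le1$, then $L(X,\Gamma)$ is spanned by one curve. For $\gamma=0$ this curve has no defect.*

*Proof.* A reduced curve determines $\Gamma$ up to finitely many choices. Each defect makes $\dot h$ vanish on a scheme that is longer by one. This gives the first claim, and the claims for $\gamma=0$ follow.

In the last case, let $\gamma=1$ and suppose $\dim L(X,\Gamma)\ge2$. Then $X\cup2\Gamma$ has a nonzero relation. By the independence hypothesis, at least two of its vectors $u_i$ are nonzero. By (4), the linear map $h\mapsto(\operatorname{Hess}h(p_i)u_i)_i$ takes values in the conormal line to the family of $\Gamma$. A nonzero $h$ in its kernel has two defects. The first claim now gives $2n-1\le2n-2$. ∎

A scheme has *type* $\mu$ if its local ideals are $(y,x^{\mu_i})$ in suitable local coordinates. The functionals generating such a scheme of length $\ell$ form a smooth irreducible stratum $P_\mu\subset P_\ell$ of dimension $3\ell-\|\mu\|$. A non-curvilinear local Gorenstein scheme has length at least $4$. So, by [Br], the functionals generating non-curvilinear schemes depend on at most $3\ell-4$ parameters.

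The tangent space to $P_\mu$ at $\varphi$ is obtained by applying functions and vector fields to $\varphi$. Hence
$$g\text{ annihilates }d\pi(T_\varphi P_\mu)\iff Z\subset\operatorname{Sing}g.\tag{5}$$

Let $P^+\subset P_r(\mathbb R)$ be the closed set where $Z$ is supported at real points. Its curvilinear points are limits of decompositions into $r$ real powers, so they map to $\overline{\mathcal R_d}$.

**Theorem 3.4.** *Let $H$ be a component of $\partial_{\rm alg}(\mathcal R_d)$, and let $f\in\partial\mathcal R_d$ be general in $H$. Then $f$ has a preimage in $P^+$. Every such preimage $(Z,\varphi)$ lies in a stratum $P_\mu$ with $|Z|=r$ and $\|\mu\|\le e+1$. The tangent hyperplane to $H$ at $f$ is the only curve $g$ with $Z\subset\operatorname{Sing}g$. Either $g\in V_\mu$ and $H\subset H_\mu$, or $d=8$ and $H={\rm Cat}$.*

*Proof.* Since $\dim B_r\le N-2$, a preimage in $P^+$ exists. The stratum of $\varphi$ has dimension at least $N-1=3r-e-1$. Besides the asserted strata, this allows only $r-1$ distinct points when $e=2$. In that case the tangent space to the secant variety at $f$ is a hyperplane. Adding a small real multiple of a power outside this hyperplane puts $f$ in the interior of $\overline{\mathcal R_d}$, a contradiction.

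For the same reason, $\pi|_{P_\mu}$ is not submersive at $\varphi$. By (5), $Z\subset\operatorname{Sing}g$ for some $g$. This condition does not involve $\varphi$, and critical values are nowhere dense. So $H$ is swept out by the spans $\langle Z\rangle$ of an irreducible family of such schemes, of dimension at least $N-1-r$. By (5), $g$ is the tangent hyperplane to $H$, so it is unique. It is a general point of the dual variety $H^\vee$.

The support of $Z$ has $r-\|\mu\|$ points and codimension at most $e+1-\|\mu\|$. In Lemma 3.2 we thus have $\Delta\le2e+2$. So $g$ is reduced, unless $d=8$ and $g=c^2$. In that case $\mu=\emptyset$: for $\mu=(2)$ the scheme $Z$ would be general, whereas $c$ would be smooth and contain $Z$. Hence $Z\subset\{c=0\}$ and $H={\rm Cat}$.

Let $g$ be reduced. For each singular point $q$, let $m_q\le4$ be the length of $Z$ at $q$. Let $a_q\le\max(m_q-1,0)$ be the number of parameters of the local part of $Z$ when $g$ is fixed. Then
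$$\dim H^\vee\ge N-1-r-\textstyle\sum a_q .$$
Tangent vectors to $H^\vee$ vanish on $Z$, by biduality. They also vanish on the equisingularity scheme of $g$. That scheme equals $\operatorname{Sing}g$ at a simple singularity, and has length at least $8$ at any other [GLS, Chapter II]. Let $E$ be its union with $Z$. By Lemma 3.1, the schemes between $Z$ and $E$ of length at most $r+\|\mu\|+1$ are independent. Therefore $|E|\le r+\sum a_q$.

We compare this with the local lengths.

- At a point $A_k$, we have $a_q=0$ and $|E_q|=k\ge m_q$.
- At a simple point of type $D$ or $E$, the scheme $E_q$ is Gorenstein and not curvilinear. Its general functional is not carried by a curvilinear scheme, so $|E_q|>m_q+a_q$.
- At a non-simple point, $|E_q|\ge8>m_q+a_q$.

It follows that $\operatorname{Sing}g=Z$. If $g$ had a factor $c$ of degree $j\le d/2$, then the intersection of $c$ and $g/c$ would lie in $Z$. This gives $j(d-j)\le\nu_j+e+1$, that is, $\theta_j\le e+1$, which is false. So $g\in V_\mu$. Since $\dim H^\vee\ge N-1-r$, the variety $H^\vee$ is a component of $\overline{V_\mu}$. ∎

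## 4. Seeds

In this section and the next, we assume that $e=0$ and $d\ne8$, or that $e=2$ and $d\ge54$. Put
$$s=3\ \ (e=0),\qquad s=6\ \ (e=2),\qquad\sigma=s-e-1,\qquad n=r-s .$$
Choose real polynomial coordinates $x,y$ on an affine chart, centered at a point $p$, such that $y=0$ is a smooth conic. Define schemes $A\subset K\subset2A$ by
$$I_A=(y,x^s),\qquad I_K=(y^2,\ x^sy,\ x^{s+\sigma}).$$
Then $|K|+3n=N-1$.

A *seed* is a set $\Gamma$ of $n$ real points, different from $p$, with two properties.

**(S1)** $L(K,\Gamma)$ is spanned by one curve $g$. This curve contains $2A$ and has nodes at $\Gamma$.

Then $K\cup2\Gamma$ is independent, and the relations on $2A\cup2\Gamma$ form a space $U$ of dimension $e+1$. On $U$ we have quadratic forms $q_i=\operatorname{Hess}g(p_i)(u_i,u_i)$.

**(S2)** For some nonzero real numbers $\lambda_i$, the form $\sum q_i/\lambda_i$ is definite on $U(\mathbb R)$.

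By (S2), the map $\rho\mapsto w(\rho)=(\operatorname{Hess}g(p_i)u_i)_i$ is injective on $U$. Near a seed, the condition $L(2A,\Gamma)\ne0$ consists of $e+1$ equations on the unique curve in $L(K,\Gamma)$. As in (4), their differentials are the covectors $w(\rho)$. So they define a manifold of codimension $e+1$ with conormal space $w(U)$. Let $\Theta$ be its Zariski closure. Seeds are Zariski dense in $\Theta$.

We begin with $e=0$.

**Lemma 4.1.** *Let $e=0$, and let $\Gamma$ have codimension at most $1$.*

1. *A scheme $E\supset A\cup\Gamma$ is independent if $|E|\le r+5$. It is also independent if $|E|\le r+8$ and all but length $3$ of it lies in $2A\cup\Gamma$.*
2. *Every curve in $L(K,\Gamma)$ is reduced.*

*Proof.* Containing a subscheme of $A$ of length $a$ imposes $a$ conditions on curves of degree $j$; for lines, only $a\le2$ occurs. Hence
$$|(A\cup\Gamma)\cap C|\le\nu_j+1.\tag{6}$$
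A line thus meets $E$ in length at most $8<d+2$. For $2\le j<D/2$ we have $\nu_j+9<j(D-j)$. Now apply Corollary 2.3.

For the second claim, let $p$ move by ${\rm PGL}_3$ and apply Lemma 3.2 to $\Gamma\cup\{p\}$, with $\Delta\le8$. A non-reduced curve $c^2u$ must have $(d,j)=(7,3)$ or $(10,5)$. Then $u$ is a line or a constant, so $c$ contains $\Gamma$. Give $x,y$ the weights $1,3$. All elements of $I_K$ have order at least $5$, and a line has order at most $2$. So $c$ meets $A$ in length at least $2$, respectively $3$. This gives $|(A\cup\Gamma)\cap C|\ge11$, respectively $22$, contradicting (6). ∎

**Proposition 4.2.** *For $e=0$ there is a seed such that, for general $\Gamma\in\Theta$, the curve $g$ is integral and is smooth outside $\Gamma\cup\{p\}$.*

*Proof.* The conditions imposed by $2A\cup2\Gamma$ form an $N\times N$ matrix. By Lemmas 3.3 and 4.1, its determinant is not identically zero. It changes sign when two points of $\Gamma$ are exchanged. The space of ordered configurations in $\mathbb R^2\setminus\{p\}$ is connected. So the determinant vanishes on an irreducible hypersurface $\Theta$ with Zariski dense real points.

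Let $\Gamma\in\Theta$ be general. Lemma 3.3 with $X=K$ shows that $L(K,\Gamma)$ is spanned by one curve $g$. It contains $2A$, because the determinant vanishes. The same lemma with $X=2A$ shows that $g$ has no defect.

Let $\alpha_0y^2+\alpha_1x^3y+\alpha_2x^6$ be the part of $g$ of weight $6$ at $p$. Suppose that $\alpha_0(\alpha_1^2-4\alpha_0\alpha_2)$ vanishes on $\Theta$. Then $\dot g$ lies in a subideal of colength one in $I_A^2$, which is excluded just as a defect is. So $g$ has two smooth branches at $p$, meeting exactly in $A$. A factor of degree $j\le d/2$ would now give $j(d-j)\le\nu_j+1$ by (6), which is false. Hence $g$ is integral.

Since $2A\cup\Gamma$ is independent, some $u_i$ is nonzero. We show that $q_i\ne0$, which proves (S2). Fix the other points, and let $p_i$ move on a curve inside $\Theta$. If $q_i$ vanishes identically, then $u_i$ is tangent to this curve, by (4). Every $h\in L(2A,\Gamma\setminus\{p_i\})$ satisfies $\partial_{u_i}h=-a_ih$ along it. So all such $h$ through $p_i$ contain the curve. They form at least a pencil, and this pencil contains the integral curve $g$. That is impossible. ∎

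For $e=2$ we obtain definiteness from isolated real nodes. The local model is a rational Harnack curve; compare [KO].

**Proposition 4.3.** *For $e=2$ there is a seed.*

*Proof.* Take affine coordinates $\xi,\eta$, of weights $4,5$, at a real point $o\ne p$. The curve $\tau\mapsto(\tau^4,(\tau-1)^5)$ has an equation $g_0$ with top part $\eta^4-\xi^5$, of weight $20$. Its double points come from the twelve parameters
$$\tau=\frac{1-\beta}{\alpha-\beta},\qquad\alpha^4=\beta^5=1,\quad\alpha,\beta\ne1 .$$
Each is identified with $\alpha\tau=\bar\tau$. The logarithmic slope $5\tau/(4\tau-4)$ is not real there. So $g_0$ has six real nodes with definite Hessians. They are not collinear. Hence they impose independent conditions on the $16$-dimensional space $\mathcal P$ of polynomials of weight at most $20$.

Let $W_m$ be the scheme at $o$ defined by the monomials of weight at least $m$. Both $2A\cup W_{21}$ and $K\cup W_{24}$ have length $34$. Let $\Gamma_1$ consist of $r-12$ general real points, so that $34+3(r-12)=N$. The hypotheses of Lemma 3.3 hold by Lemmas 3.1 and 3.2. Thus
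$$L(2A\cup W_{21},\Gamma_1)=L(K\cup W_{24},\Gamma_1)=0 .$$
In particular, truncation at $o$ is an isomorphism $L(2A,\Gamma_1)\to\mathcal P$. Let $g_*$ correspond to $\eta^4-\xi^5$. It is the unique curve through a fixed scheme of length $33$ that is singular at $\Gamma_1$. So it has nodes at $\Gamma_1$, by Lemma 3.3.

For $G\in\mathcal P$ near $g_0$, let $G_t\in L(2A,\Gamma_1)$ have truncation $t^{20}G(\xi/t^4,\eta/t^5)$. Then
$$t^{-20}G_t(t^4\xi,t^5\eta)=G+O(t).$$
By the implicit function theorem, we can choose a real $G=G(t)\to g_0$ such that this rescaled curve keeps six nodes. Then $G_t\to g_*$. Let $\Gamma$ be the union of $\Gamma_1$ and these six nodes of $G_t$. We claim that $\Gamma$ is a seed for small $t\ne0$.

Suppose that $L(K,\Gamma)$ contains a second curve $h_t$ for a sequence $t\to0$. We may assume that $h_t$ has norm one and no term $\eta^4$. A limit of the $h_t$ lies in $L(K,\Gamma_1)$, so it has a term of weight at most $23$. After rescaling and normalizing, the $h_t$ therefore have a nonzero limit $h_0$ of weight at most $23$. It has no term $\eta^4$ and is singular at the six nodes of $g_0$. Its restriction to $g_0$ is a polynomial in $\tau$ of degree at most $23$ with twelve double zeros. So $h_0$ is a constant multiple of $g_0$, a contradiction. This proves (S1).

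Let $\rho\in U$ have $u_i=0$ at the six new points. For small $t$, these points impose independent conditions on $L(2A,\Gamma_1)$. So $\rho$ is carried by the independent scheme $2A\cup2\Gamma_1$, and $\rho=0$. Choose the six corresponding $\lambda_i$ very small, each with the sign of its Hessian. Then $\sum q_i/\lambda_i$ is positive definite. ∎

## 5. Isolating a Decomposition

We put a large coefficient on $A$. This forces the other real decompositions of the resulting form to satisfy too many equations. Those equations come from the following inequality.

**Lemma 5.1.** *Let $Q=\sum b_ix^i$ be monic of degree $k$, with real roots of absolute value at most $\epsilon$. For $i\le k-2$ we have*
$$|b_i|\le C_k\,\epsilon\,\max(|b_i|,|b_{i+1}|,|b_{i+2}|).$$

*Proof.* The derivative $Q^{(i)}=\beta_0+\beta_1x+\beta_2x^2+\cdots$ also has such roots. If $\beta_0\ne0$, the sum of their inverse squares is $(\beta_1^2-2\beta_0\beta_2)/\beta_0^2$. This is at least $\epsilon^{-2}$. ∎

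For $k\ge s$, let $\Psi_k$ be the set of functionals at $p$ that vanish on $I_AI_{Z_0}+(x^{k+\sigma})$ for some scheme $Z_0\supset A$ of length $k$ supported at $p$. It is stable under adding $K^*$, and $\Psi_s=K^*$. If $\psi\in\Psi_k$, then $I_A\psi\subset Z_0^*$. So $\psi$ is carried by a scheme containing $A$ of length at most $k+s$.

The schemes $Z_0$ that meet $y=0$ in length $a$ depend on at most $k-a$ parameters ([ES]; see [CV, Corollary 3.1]). The ideal above contains $yI_{Z_0}$, so its colength is at most $k+\min(s+a,k+\sigma)$. As $a\ge s$, we get
$$\dim\Psi_k\le\min(2k+s,\ 3k-e-1).\tag{7}$$
For $e=0$ we also have
$$\dim\Psi_k\le3k-2\qquad(k\ge4).\tag{8}$$
Only $k=4$ needs comment. Every curvilinear $Z_0$ then gives the same ideal $I_A^2$, of colength $9$. There is just one other $Z_0$, and it gives colength at most $10$.

**Proposition 5.2.** *Let $\Gamma\in\Theta$ and $\lambda\in\mathbb C^n$ be general, and put $\varphi_\Gamma=\sum\lambda_i\delta_{p_i}$. Suppose that*
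$$\pi(\varphi_\Gamma)=\pi(\psi)+\pi(\varphi'),\tag{9}$$
*where $\psi\in\Psi_k$, and $\varphi'$ generates a scheme $Z'$ of length $\ell\le r-k$ that avoids $p$. Then $\psi=0$ and $\varphi'=\varphi_\Gamma$.*

*Proof.* Suppose not. Take an irreducible family of other solutions dominating $\Theta\times\mathbb C^n$, and a local analytic section of it at a general point. Let $\Gamma'$ be the support of $Z'$. As in [CC], we compare tangent hyperplanes.

*Step 1: a curve singular at $\Gamma'$.* Let $Y$ be the closure of the set of all $\pi(\varphi_\Gamma)+\langle K\rangle$. Since $K\cup2\Gamma$ is independent, $\dim Y=N-e-2$. The conormal space to $Y$ at $\pi(\varphi_\Gamma)$ consists of the curves $h$ through $K\cup\Gamma$ with
$$(\lambda_i\nabla h(p_i))_i\in w(U).\tag{10}$$
It contains $g$.

Let $\Psi$ be the closure of the set of all $\psi+K^*$ in our family. By (7), $\varphi'$ moves in at least $3(r-k)-e-1$ dimensions, so it lies in a curvilinear stratum $M$. We have $\dim(\Psi\times M)\le N-1$. The image of the differential of $\Psi\times M\to V$ contains the tangent space to $Y$. So some $h\ne0$ annihilates this image. It satisfies (10), and $Z'\subset\operatorname{Sing}h$ by (5).

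*Step 2: integrality.* Let $e=2$. Write $|\Gamma'|=r-t$, and let $\gamma$ be the codimension of $\Gamma'$. Counting parameters with (7) gives
$$3r-6\le(2k+6)+(2\ell-|\Gamma'|)+(2|\Gamma'|-\gamma).$$
So $t+\gamma\le12$. In Lemma 3.2 we have $\Delta\le33<d-3$, and hence $h$ is integral.

Let $e=0$. If $\dim(\Psi\times M)\le N-2$, the image of the differential equals the tangent space to $Y$, so we may take $h=g$. Then $Z'\subset\Gamma$. Also $k\le5$, because (7) gives $3r-2\le2k+3+3(r-k)$. Thus (9) is a relation on a scheme of length at most $r+5$ containing $A\cup\Gamma$. It is trivial by Lemma 4.1.

So by (8) we may assume that $k=3$, that $\psi\in K^*$, and that $Z'=\Gamma'$ consists of $n$ points. The functional $\varphi'$ moves in at least $3n-1$ dimensions. If $\Gamma'$ is general, then $h$ spans $L(K,\Gamma')$. It specializes to $g$, so it is integral. Otherwise $\Gamma'$ has codimension $1$ and the coefficients of $\varphi'$ are arbitrary. Then $\langle\Gamma'\rangle$ is tangent to $Y$, so $g$ vanishes on $\Gamma'$.

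In all remaining cases, one of $h$ and $g$ is an integral curve through $\Gamma'$.

*Step 3: $\Gamma'$ is almost independent of $\lambda$.* Fix $\Gamma$, and choose $h$ analytically in $\lambda$. We claim that $\Gamma'$ is constant as $\lambda$ moves in a subvariety of codimension at most $3e+2$. If the covector in (10) is identically zero, then $h=g$, and the claim is clear.

Otherwise fix its direction $w=(w_i)$. This imposes at most $e$ conditions on $\lambda$. Put
$$\mathcal L=\{h'\in H^0(\mathcal I_{K\cup\Gamma}(d)):\ \nabla h'(p_i)\in\mathbb Cw_i\text{ for all }i\}.$$
By (S1), $\mathcal L/\mathbb Cg$ has one coordinate for each $i$ with $w_i\ne0$. After scaling, $h$ has coordinates $1/\lambda_i$. So $h$ moves in a subvariety of $\mathcal L$ of codimension at most $e+1$. Its tangent vectors vanish on $\Gamma'$, since $h$ is singular there.

Hence the subspace $\mathcal L'\subset\mathcal L$ of curves through $\Gamma'$ has codimension at most $e+1$. It is cut out by at most $e+1$ points of $\Gamma'$. Fixing those points imposes at most $2(e+1)$ further conditions, and it makes $\mathcal L'$ constant. By Step 2, $\mathcal L'$ contains an integral curve. Either $\mathcal L'$ has finite base locus, or it is spanned by the integral curve $h$. In both cases $\Gamma'$ lies in a fixed finite set. This proves the claim.

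*Step 4: conclusion.* Let $e=0$. Then $\langle\Gamma\rangle$ meets $\langle\Gamma'\rangle+\langle K\rangle$ in dimension at least $n-2$. So $\dim\langle K\cup\Gamma\cup\Gamma'\rangle\le|K|+n+2$. By Lemma 4.1, at most two points of $\Gamma'$ lie outside $\Gamma$. By the same lemma, (9) is trivial.

Let $e=2$. With $\Gamma'$ fixed, $\psi$ and the non-reduced part of $\varphi'$ have at most $2k+6+2(\ell-|\Gamma'|)\le2t+6$ parameters. Differentiating (9) gives
$$\dim(\langle\Gamma\rangle\cap\langle\Gamma'\rangle)\ge n-8-(2t+6).$$
Hence $\dim\langle\Gamma\cup\Gamma'\rangle\le n+t+20\le n+32$. By Lemma 3.1, at most $32$ points of $\Gamma'$ lie outside $\Gamma$. So (9) is a relation on a scheme containing $\Gamma$ of length at most
$$n+32+(\ell-|\Gamma'|)+(k+6)\le n+50 .$$
Since $50+3<d$, it is trivial by Lemma 3.1. ∎

Near $A$, a scheme of length $s$ has ideal $(Q(x),\,y-R(x))$, with $Q$ monic of degree $s$ and $\deg R<s$. A real scheme of this form has real support exactly when $Q$ is real-rooted.

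Let $\varphi_A$ generate $A$. The tangent space to $P_s$ at $\varphi_A$ is $(2A)^*$. Differentiating $Q\varphi=0$ gives $x^s\dot\varphi=-\dot Q\varphi_A$. Therefore
$$\dot\varphi\in K^*\iff x^{e+1}\text{ divides }\dot Q.\tag{11}$$

**Proposition 5.3.** *Take a general seed $\Gamma$, a general $\lambda$ as in (S2), and a general real generator $\varphi_A$ of $A$. For all large $\Lambda$, the form $f_\Lambda=\pi(\Lambda\varphi_A+\varphi_\Gamma)$ lies outside $B_r$ and has only one preimage in $P^+$.*

*Proof.* The forms $\pi(\varphi_A+\varphi_\Gamma)$ fill a variety of dimension $N-1-2s>\dim B_r$. This gives the first claim.

Next we check that $Y+\langle2A\rangle\not\subset B_{r+s}$. For $d\ne7$, we already have $\dim Y>\dim B_{r+s}$. For $d=7$, we have $\dim B_{r+s}\le N-1$. If $\langle2A\rangle$ were tangent to $Y$, the generator of $U$ would have $u_i=\lambda_i\dot p_i$ with $\dot p$ tangent to $\Theta$. Then (4) would give $\sum q_i/\lambda_i=0$. So $Y+\langle2A\rangle$ is a hypersurface. If it were a component of $B_{r+s}$, it would be ${\rm GL}_3$-invariant. It would then be stable under adding any $d$th power, which is absurd.

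So there is $\kappa\in(2A)^*$ with $\pi(\varphi_\Gamma+\kappa)\notin B_{r+s}$. Choose an arc $\varphi_\epsilon=\varphi_A-\epsilon\kappa+O(\epsilon^2)$ in $P_s$.

Suppose that $f_\Lambda$ has a second preimage $\varphi'_\Lambda\in P^+$ along a sequence $\Lambda\to\infty$. The functionals $\varphi'_\Lambda-\Lambda\varphi_{1/\Lambda}$ are carried by schemes of length $r+s$, and their images tend to $\pi(\varphi_\Gamma+\kappa)$. By Theorem 2.1, they converge along a subsequence. Hence so do the $\varphi'_\Lambda-\Lambda\varphi_A$.

We may assume that the schemes of the $\varphi'_\Lambda$ converge too. Let $Z_\Lambda\to Z_0$ be the part that tends to $p$. Let $k$ be its length, and let $\chi_\Lambda$ be the corresponding part of $\varphi'_\Lambda$. Put
$$\psi=\lim\,(\chi_\Lambda-\Lambda\varphi_A).$$
Since $\chi_\Lambda/\Lambda\to\varphi_A$, we have $A\subset Z_0$. Since $I_A\varphi_A=0$, we have $I_AI_{Z_0}\psi=0$.

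Let $Q_\Lambda\to x^k$ be the characteristic polynomial of $x$ on $Z_\Lambda$. It is real-rooted, and $-\Lambda Q_\Lambda\varphi_A\to x^k\psi$. So its lowest $s$ coefficients are $O(1/\Lambda)$. By Lemma 5.1, the lowest $s-2$ are $o(1/\Lambda)$. Hence $x^{k+2}\psi=0$, and $\psi\in\Psi_k$. Proposition 5.2 now shows that $\psi=0$, that $k=s$, and that the rest of $\varphi'_\Lambda$ tends to $\varphi_\Gamma$.

Take local coordinates on $P_s$ at $\varphi_A$ and on $P_n$ at $\varphi_\Gamma$. Let $\chi_\Lambda/\Lambda$ have coordinates $\zeta/\Lambda$, and let the rest of $\varphi'_\Lambda$ have coordinates $\zeta'$. Then $(\zeta,\zeta')\to0$, and $(\zeta,\zeta')\ne0$. The equality of the images in $V$ reads
$$\pi(\zeta,\zeta')=O(|\zeta|^2/\Lambda+|\zeta'|^2),$$
where we view $(\zeta,\zeta')$ in $(2A)^*\oplus(2\Gamma)^*$. So a limit of the unit vectors $(\zeta,\zeta')/|(\zeta,\zeta')|$ is a nonzero relation. By Lemma 5.1, its $\dot Q$ is divisible by $x^{s-2}$. By (11), it is a relation on $K\cup2\Gamma$. This contradicts (S1). ∎

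*Proof of Theorem 1.2 for $d\ne8$.* Corollary 2.4 and Theorem 3.4 give the first two assertions. Assume now that $3\nmid d$ or $d\ge54$. We first show that each $H_\mu$ in (1) contains a component of the boundary.

Fix a large $\Lambda$, and put $\omega=\Lambda\varphi_A+\varphi_\Gamma\in P^+$. By properness and Proposition 5.3, the set $\overline{\mathcal R_d}$ coincides near $f_\Lambda$ with the image of a small neighborhood of $\omega$ in $P^+$.

At $\omega$, the differential of $\pi$ has image $g^\perp$ and kernel $U$. So there are real local coordinates with
$$\pi(t,v)=(t,F(t,v)),\qquad v\in\mathbb R^{e+1},\qquad F=\langle g,\pi\rangle .$$
The Hessian of $F$ on $U$ is $\sum q_i/\lambda_i+O(1/\Lambda)$. We may assume that it is positive definite, so $F$ is strictly convex in $v$.

The critical locus $\{\partial_vF=0\}$ is smooth. Its tangent space is the orthogonal complement of $U$ for the Hessian of $F$. Motions of $\Gamma$ pair with $U$ through the injective map $w$. So any tangent vector can be made tangent to the critical locus by adding a motion of $\Gamma$. Hence the polynomial $Q$ is a submersion on the critical locus. Given $\mu$ with $\|\mu\|\le e+1$, choose a critical point $\omega_1$ near $\omega$ whose polynomial $Q$ is real-rooted, with multiple roots of the multiplicities $\mu_i>1$. The value of $s$ allows this.

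Near $\omega_1$, factor $Q$ according to its root clusters. Center each factor of degree $m>1$ as $x^m+b_2x^{m-2}+\dots+b_m$. Let $b\in\mathbb R^{\|\mu\|}$ collect all these coefficients. Then $P_\mu=\{b=0\}$. Real-rootedness is a condition on $b$ alone. Near $0$, it confines $b$ to the pointed convex cone $\mathcal C$ given by $|b_i|\le-b_2$ in each factor.

The differential $db$ vanishes exactly when $\dot Q$ is divisible by $\prod(x-x_i)^{\mu_i-1}$, where the $x_i$ are the roots. By (11) and (S1), $U$ maps isomorphically to polynomials modulo $x^{e+1}$. So $b$ is a submersion in $v$ at $\omega_1$, and we can use coordinates $v=(v',b)$ there.

Put $\bar F(t,b)=\min_{v'}F$. This is strictly convex in $b$. Its minimizer is a submersion in $t$, because $b$ is a submersion on the critical locus. So $t\mapsto\partial_b\bar F(t,0)$ is a submersion at the point $t_1$ below $\omega_1$, where it vanishes. For an open set of $t$ accumulating at $t_1$, this gradient lies in the dual cone of $\mathcal C$. For those $t$, the minimum of $F$ on $P^+$ is attained at $b=0$.

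The points $(t,\bar F(t,0))$ thus form a real hypersurface in $\partial\mathcal R_d$, and they have preimages in $P^+\cap P_\mu$. By Theorem 3.4, they lie on a component of $H_\mu$.

The $H_\mu$ are distinct, since their dual varieties are. It remains to prove that they are irreducible.

- For $\mu=\emptyset,(2),(2,2)$, the variety $V_\mu$ is irreducible, by Harris [Ha] and Kang [Ka].
- For $\|\mu\|=e+1$, the hypersurface $H_\mu$ lies in the irreducible variety $\overline{\pi(P_\mu)}$, of dimension at most $N-1$.
- Let $\mu=(3)$ and $e=2$, and take a component of $V_\mu$ whose dual is a hypersurface. Its singular schemes move in $2r-3$ dimensions. Use ${\rm PGL}_3$ to fix the subscheme $X$ of length two in the tacnode. The set $\Gamma$ of the $r-3$ nodes then has codimension at most $1$, and the curve lies in $L(2X,\Gamma)$. By Lemmas 3.1–3.3, the curve is determined by $\Gamma$. Since the curves still depend on $2(r-3)$ parameters, $\Gamma$ is general. So there is only one such component. ∎

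## 6. Octics

Let $d=8$, so $r=15$. The middle catalecticant of $\pi(\varphi)$ is the pullback of the form $\varphi(ab)$ on $\mathcal O_Z$ under the evaluation map on quartics. For $|Z|=15$, this map is a square matrix. By Theorem 3.4, it remains to show that $H_\emptyset$, ${\rm Cat}$ and $H_2$ all occur. They are irreducible for the reasons given above.

**Proposition 6.1.** *The hypersurface $H_\emptyset$ is a component of $\partial_{\rm alg}(\mathcal R_8)$.*

*Proof.* We start from [MMSV, Remark 6.2]. The octics with positive definite catalecticant form a convex open cone. It contains an open subset of $\mathcal R_8$. Since some nonnegative octics are not sums of squares, it also contains an open set of forms that are not positive combinations of eighth powers. These have real rank greater than $15$.

So $\partial\mathcal R_8$ meets this cone. At such a boundary point the form $\varphi(ab)$ is definite, so $Z$ is reduced. By Theorem 3.4, the component is $H_\emptyset$. ∎

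**Proposition 6.2.** *Both ${\rm Cat}$ and $H_2$ are components of $\partial_{\rm alg}(\mathcal R_8)$.*

*Proof.* Let $C=\{c=0\}$ be a smooth real quartic with real points. Divisors of degree at most $27$ on $C$ are independent. Take a real point $p\in C$, the divisor $A=5p$, and ten general real points $\Gamma\subset C$. Put $Z=A+\Gamma$. Then
$$H^0(\mathcal O_C(4)(-Z))=H^0(\mathcal O_C(8)(-2Z))=0.\tag{12}$$
Let $\omega=\Lambda\varphi_A+\varphi_\Gamma$, with general real coefficients and $\Lambda$ large, and put $f=\pi(\omega)$. By (12), the catalecticant of $f$ has rank $14$, with kernel $c$. As $C$ varies, these forms fill a variety of dimension at least $14+25>\dim B_{15}$. So we may assume $f\notin B_{15}$.

We claim that $\omega$ is the only preimage of $f$ in $P^+$. Any preimage generates a scheme that lies on a quartic apolar to $f$, hence on $C$. Now follow the proof of Proposition 5.3, with a local coordinate $x$ on $C$.

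The functionals $\varphi'_\Lambda-\Lambda\varphi_A$ are carried by divisors of degree at most $20$, so a subsequence converges. The part $\psi$ of the limit at $p$ satisfies $x^{k+2}\psi=0$. Thus (9) is a relation on a divisor of degree at most $10+(k+2)+(15-k)=27$, and it is trivial. The last paragraph of that proof then produces a nonzero relation on $7p+2\Gamma$, again of degree $27$. This proves the claim.

So, near $f$, the set $\overline{\mathcal R_8}$ is the image of a small neighborhood of $\omega$ in $P^+$. On this neighborhood, the determinant of the catalecticant is $\det(\varphi(ab))$ times a square. It therefore does not change sign. By (12), the decompositions on each nearby quartic $C'$ map locally isomorphically to $\langle C'\rangle$. Those with real support thus fill an open subset of ${\rm Cat}(\mathbb R)$. Hence ${\rm Cat}$ is a component.

Near $\omega$ there are also real decompositions on $C$ with a pair of non-real points. Their images are not in $\overline{\mathcal R_8}$, since any preimage in $P^+$ would lie on $C$ and be close to $\omega$. As ${\rm Cat}$ is smooth at $f$, the set $\overline{\mathcal R_8}$ is not locally a half-space bounded by ${\rm Cat}$. So another component has boundary points arbitrarily close to $f$.

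We show that this component is not $H_\emptyset$. By (12), the only octic containing $2Z$ is $c^2$. The relation $\rho$ on $2Z$ is not carried by $C$, so $c\rho$ is a nonzero relation on $Z$ for quartics. Since $A$ imposes independent conditions on quartics, $dc(u_i)\ne0$ at some point of $\Gamma$.

Consider the determinant of the conditions imposed by $2Z$ on octics. As in (4), its differential in the directions of $\Gamma$ is a nonzero multiple of $\sum dc(u_i)\,dc(\dot p_i)$. So its zero locus is smooth at $Z$. It therefore coincides locally with the divisor of schemes lying on a quartic.

For a reduced scheme on a quartic, the square of that quartic is singular along the scheme. This cannot happen at a general boundary point on $H_\emptyset$, by the uniqueness of $g$ in Theorem 3.4. The new component is therefore $H_2$. ∎

This completes the proof of Theorem 1.2. The bound $54$ comes only from the estimates in Sections 4 and 5, and we expect that it can be removed.

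**Conjecture 6.3.** *Equality holds in (1) for $d=9,12,\dots,51$.*

## References

[AC] E. Arbarello, M. Cornalba, Footnotes to a paper of Beniamino Segre, *Math. Ann.* 256 (1981).

[AH] J. Alexander, A. Hirschowitz, Polynomial interpolation in several variables, *J. Algebraic Geom.* 4 (1995).

[BBO] A. Bernardi, G. Blekherman, G. Ottaviani, On real typical ranks, arXiv:1512.01853.

[Br] J. Briançon, Description de ${\rm Hilb}^n\mathbb C\{x,y\}$, *Invent. Math.* 41 (1977).

[BS] M. C. Brambilla, G. Staglianò, Algebraic boundaries among typical ranks for real binary forms of arbitrary degree, arXiv:1911.01958.

[CC] L. Chiantini, C. Ciliberto, Weakly defective varieties, *Trans. Amer. Math. Soc.* 354 (2002).

[CV] A. Conca, G. Valla, Canonical Hilbert–Burch matrices for ideals of $k[x,y]$, arXiv:0708.3576.

[EP] P. Ellia, C. Peskine, Groupes de points de $\mathbb P^2$: caractère et position uniforme, Lecture Notes in Math. 1417 (1990).

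[ES] G. Ellingsrud, S. A. Strømme, On the homology of the Hilbert scheme of points in the plane, *Invent. Math.* 87 (1987).

[GK] G.-M. Greuel, U. Karras, Families of varieties with prescribed singularities, *Compositio Math.* 69 (1989).

[GLS] G.-M. Greuel, C. Lossen, E. Shustin, *Introduction to Singularities and Deformations*, Springer, 2007.

[Ha] J. Harris, On the Severi problem, *Invent. Math.* 84 (1986).

[HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, Cambridge University Press, 2010.

[Ka] P.-L. Kang, On the variety of plane curves of degree $d$ with $\delta$ nodes and $\kappa$ cusps, *Trans. Amer. Math. Soc.* 316 (1989).

[KO] R. Kenyon, A. Okounkov, Planar dimers and Harnack curves, *Duke Math. J.* 131 (2006).

[La] S. Langton, Valuative criteria for families of vector bundles on algebraic varieties, *Ann. of Math.* 101 (1975).

[LS] H. Lee, B. Sturmfels, Duality of multiple root loci, *J. Algebra* 446 (2016).

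[MM] M. Michałek, H. Moon, Spaces of sums of powers and real rank boundaries, arXiv:1612.07900.

[MMSV] M. Michałek, H. Moon, B. Sturmfels, E. Ventura, Real rank geometry of ternary forms, arXiv:1601.06574.

[Re] I. Reider, Vector bundles of rank 2 and linear systems on algebraic surfaces, *Ann. of Math.* 127 (1988).

[Tr] R. Treger, Plane curves with nodes, *Canad. J. Math.* 41 (1989).

[Ve] E. Ventura, Real rank boundaries and loci of forms, arXiv:1708.03078.
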